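\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{G}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the H\"older-Brascamp-Lieb Inequalities\\
for Torsion-Free Discrete Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christ, Demmel, Knight, Scanlon and Yelick proved that a H\"older-Brascamp-Lieb inequality on a finitely generated torsion-free Abelian group holds with constant $1$ as soon as the natural rank conditions are satisfied.
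We give a self-contained proof, about a page long.
It rests on an inequality for nonnegative submodular functions of subgroups, proved by subtracting a multiple of the corank and restricting to a subgroup where the difference vanishes.
No interpolation, extreme points, critical subspaces or quotient data are used.
We also give brief proofs of the two computability theorems of the same authors.
\end{abstract}

\section{Main Results}

The inequalities of H\"older, Young and Loomis-Whitney all bound the integral over $\RR^d$ of a product $\prod_j f_j\circ L_j$, with linear maps $L_j$, by a product of Lebesgue norms of the $f_j$.
This paper concerns their counterparts for discrete groups with counting measure,
\begin{equation}\label{BL-C}
\sum_{x\in G}\prod_{j=1}^m f_j(\phi_j(x))\le C\prod_{j=1}^m\norm{f_j}_{1/s_j}
\qquad\text{for all } 0\le f_j\in\ell^{1/s_j}(G_j).
\end{equation}
Here $s=(s_1,\dots,s_m)\in[0,1]^m$ and $1/0=\infty$. We keep the terminology of \cite{CDKSY}.

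\begin{definition}
An \emph{Abelian group HBL datum} $\fg=(G,(G_j),(\phi_j))$ consists of a finitely generated torsion-free Abelian group $G$, finitely generated Abelian groups $G_1,\dots,G_m$, and homomorphisms $\phi_j\colon G\to G_j$.
\end{definition}

\begin{definition}
The polytope $\PP(\fg)$ consists of those $s\in[0,1]^m$ for which
\begin{equation}\label{rank}
\rank H\le\sum_{j=1}^m s_j\rank\phi_j(H)\qquad\text{for all subgroups } H\le G.
\end{equation}
\end{definition}

Our purpose is to give a simpler proof of the following theorem of Christ, Demmel, Knight, Scanlon and Yelick.

\begin{theorem}[\cite{CDKSY}]\label{thm:main}
Let $\fg$ be an Abelian group HBL datum. If $s\in\PP(\fg)$, then \eqref{BL-C} holds with $C=1$.
\end{theorem}

Functions supported at single points show that no smaller constant is possible. Together with an easy converse, the theorem yields the following characterization.

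\begin{theorem}[\cite{BCCT,CDKSY}]\label{thm:five}
For an Abelian group HBL datum $\fg$ and $s\in[0,1]^m$, these statements are equivalent.
\begin{enumerate}
\item $s\in\PP(\fg)$.
\item Inequality \eqref{BL-C} holds for some $C<\infty$.
\item For some $C<\infty$, every nonempty finite $E\subseteq G$ satisfies $|E|\le C\prod_j|\phi_j(E)|^{s_j}$.
\item Statement 2 holds with $C=1$.
\item Statement 3 holds with $C=1$.
\end{enumerate}
\end{theorem}

The equivalence of the first three statements is due to Bennett, Carbery, Christ and Tao \cite{BCCT}, and Christ \cite{Christ} found the best constant when $G$ has torsion.
The proof of Theorem~\ref{thm:main} in \cite{CDKSY} passes to vector spaces, reduces by interpolation to the extreme points of $\PP(\fg)$, and analyzes those points. It then factors the inequality through a critical subspace, one that gives equality in \eqref{rank}, and the corresponding quotient.

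The closest earlier proof known to us is the streamlined one of Brakensiek, Chen, Dhar and Zhang \cite[\S6]{BCDZ}. It treats the entropy form of the inequality by a double induction on the dimension and on $m$, with cases according to which subspace is critical.
Over a finite field, one can instead show by a doubling argument that some entropy optimizer is uniform on a subspace; see \cite{LN} and \cite[Lemma~5]{Sun}. To reach $\ZZ^d$ from there, one must also transfer \eqref{rank} to finite fields, as is done in \cite{Johnsrude}.
Gressman \cite{Gressman} proves the Euclidean inequalities from certain weighted graphs of subspaces, and uses critical subspaces to obtain these graphs from the dimension conditions.

The proof below is a single induction on rank, with no cases beyond the trivial group. The exponents never change, and the subgroup used in the induction is chosen without reference to them.
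The inductive statement, Lemma~\ref{lem:key}, concerns arbitrary nonnegative submodular functions. That class, unlike the class of entropies, evidently allows a multiple of the corank to be subtracted for as long as the result stays nonnegative.

We have not found this lemma or its use here in the literature, but the ingredients are familiar.
The passage between entropy inequalities and \eqref{BL-C} is the duality of Carlen and Cordero-Erausquin \cite{CCE}.
Submodularity of the entropy of cosets is standard; see for example \cite[\S8.4]{FGK}.
Selecting a subobject of extremal slope is the basic step of the Harder-Narasimhan filtration, described for submodular functions in \cite[\S1.3]{BdS}.
The analogue of the lemma for subsets of a finite set is the submodular form of Shearer's inequality; see \cite{MT}.

Theorems~\ref{thm:main} and~\ref{thm:five} are proved in full in \S\ref{sec:upper}, which relies on none of these works. The last two sections treat the remaining main results of \cite{CDKSY}.

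\begin{theorem}[\cite{CDKSY}]\label{thm:alg}
From an Abelian group HBL datum $\fg$ one can compute a finite system of linear inequalities over $\ZZ$ defining $\PP(\fg)$, as well as all extreme points of $\PP(\fg)$.
\end{theorem}

\begin{theorem}[\cite{CDKSY}]\label{thm:hilbert}
The set of all tuples $(\rank H,\rank\phi_1(H),\dots,\rank\phi_m(H))$ with $H\le G$ can be computed from the datum if and only if it is decidable whether a finite system of polynomial equations over $\QQ$ has a rational solution.
\end{theorem}

Theorem~\ref{thm:alg} will follow from Lemma~\ref{lem:key} and Tarski's decision procedure. For Theorem~\ref{thm:hilbert} we only condense the construction of \cite{CDKSY}, and claim no new idea.

\section{Upper bounds}\label{sec:upper}

Write $K_j=\ker\phi_j$, and $0$ for the trivial subgroup.

\subsection{Submodular functions}

A real-valued function $g$ on the set of subgroups of $G$ is \emph{submodular} if
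\[
g(A\cap B)+g(A+B)\le g(A)+g(B)\qquad\text{for all } A,B\le G.
\]
The corank $c(A)=\rank G-\rank A$ satisfies this with equality.

\begin{lemma}\label{lem:key}
Let $s\in\PP(\fg)$. Let $g\ge0$ be submodular, take only finitely many values, and satisfy $g(G)=0$. Then
\[
g(0)\le\sum_j s_j\,g(K_j).
\]
\end{lemma}

\begin{proof}
We induct on $\rank G$. If it is zero, then $G=0$ because $G$ is torsion-free, and both sides vanish.

Otherwise, let $\lambda\ge0$ be the least of the finitely many ratios $g(A)/c(A)$ with $c(A)>0$, attained at $A=W$. Then $h=g-\lambda c$ is nonnegative and submodular, takes finitely many values, and has $h(W)=0$.
The group $W$ has smaller rank than $G$. The restrictions $\phi_j|_W$ inherit \eqref{rank}, and their kernels are $K_j\cap W$. The inductive hypothesis, applied to $h$ on the subgroups of $W$, gives the first inequality in
\[
h(0)\le\sum_j s_j\,h(K_j\cap W)\le\sum_j s_j\,h(K_j).
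\]
The second holds because $h(K_j\cap W)\le h(K_j)+h(W)-h(K_j+W)\le h(K_j)$.
Finally, $c(0)=\rank G$ and $c(K_j)=\rank\phi_j(G)$, so \eqref{rank} with $H=G$ reads
\[
c(0)\le\sum_j s_j\,c(K_j).
\]
Add $\lambda$ times this inequality to the one for $h$.
\end{proof}

\subsection{Entropy}

All random variables take finitely many values, each with positive probability. If $Y$ has distribution $p$, its entropy is $\Ent(Y)=-\EE\log p(Y)\ge0$. We recall two standard facts, with their proofs.

First, if $u$ is positive on the range of $Y$, then concavity of the logarithm gives
\begin{equation}\label{gibbs}
\Ent(Y)+\EE\log u(Y)=\EE\log\frac{u(Y)}{p(Y)}\le\log\sum_y u(y),
\end{equation}
the sum being over that range.

Second, if $T$ is a function of $Y$ and also a function of $Z$, then
\begin{equation}\label{shannon}
\Ent(Y,Z)+\Ent(T)\le\Ent(Y)+\Ent(Z).
\end{equation}
To see this, apply \eqref{gibbs} to the pair $(Y,Z)$ with $u(y,z)=\Pr(Y=y)\Pr(Z=z)/\Pr(T=t)$, where $t$ is the value of $T$ determined by $y$, and equally by $z$. The pairs with a given $t$ contribute at most $\Pr(T=t)$ to $\sum u$, so $\sum u\le1$.

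\subsection{Conclusion of proof of Theorem~\ref{thm:main}}

Put $F=\prod_j f_j\circ\phi_j$. It suffices to bound $S=\sum_{x\in E}F(x)$ for every nonempty finite set $E\subseteq G$ on which $F>0$. Let $X$ take each value $x\in E$ with probability $F(x)/S$, and let
\[
g(A)=\Ent(X+A)
\]
be the entropy of the random coset $X+A\in G/A$.

Then $g\ge0$ and $g(G)=0$. The value $g(A)$ depends only on how the cosets of $A$ partition $E$, so $g$ takes finitely many values. The pair $(X+A,\,X+B)$ and the coset $X+(A\cap B)$ determine each other, while $X+(A+B)$ is a function of either member of the pair. Hence $g$ is submodular by \eqref{shannon}.
Since $X+K_j$ and $\phi_j(X)$ determine each other, Lemma~\ref{lem:key} gives $\Ent(X)\le\sum_j s_j\Ent(\phi_j(X))$. Therefore
\[
\log S=\Ent(X)+\EE\log F(X)
\le\sum_j\Big(s_j\Ent(\phi_j(X))+\EE\log f_j(\phi_j(X))\Big)
\le\sum_j\log\norm{f_j}_{1/s_j}.
\]
In the last step, a term with $s_j>0$ is bounded by \eqref{gibbs} with $u=f_j^{1/s_j}$, and a term with $s_j=0$ by $f_j\le\norm{f_j}_\infty$. \qed

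\begin{remark}
With ``subspace'' and ``dimension'' in place of ``subgroup'' and ``rank'', the same proof gives the version of Theorem~\ref{thm:main} in \cite{CDKSY} for finite-dimensional vector spaces over an arbitrary field.
\end{remark}

\subsection{Necessity of the rank conditions}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Theorem~\ref{thm:main} is the implication $1\Rightarrow4$. Taking $f_j$ to be the indicator function of $\phi_j(E)$ gives $4\Rightarrow5$ and $2\Rightarrow3$. The implications $4\Rightarrow2$ and $5\Rightarrow3$ are trivial.

For $3\Rightarrow1$ we use the usual test sets. Let $e_1,\dots,e_r$ be a basis of $H\le G$, and let $E_N$ consist of the $N^r$ points $\sum_i n_ie_i$ with $1\le n_i\le N$. The group $\phi_j(H)$ is the direct sum of a finite group and a copy of $\ZZ^{r_j}$, where $r_j=\rank\phi_j(H)$. The $\ZZ^{r_j}$-coordinates of the points of $\phi_j(E_N)$ are $O(N)$, so $|\phi_j(E_N)|=O(N^{r_j})$. Statement 3 gives $N^r=O(N^{\sum_j s_jr_j})$, and \eqref{rank} follows as $N\to\infty$.
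\end{proof}

\section{An algorithm for the polytope $\PP$}\label{sec:alg}

Dividing $G_j$ by its torsion subgroup changes no ranks. After computing Smith normal forms, we may thus assume that $G=\ZZ^d$ and that the $\phi_j$ are integer matrices. They then act on $\QQ^d$ and $\RR^d$ as well.

\begin{lemma}\label{lem:real}
A point $s\in[0,1]^m$ lies in $\PP(\fg)$ if and only if $\dim U\le\sum_j s_j\dim\phi_j(U)$ for every real subspace $U\le\RR^d$.
\end{lemma}

\begin{proof}
Let $\bar A$ denote the real span of a subgroup $A\le\ZZ^d$. Then $\dim\bar A=\rank A$ and $\dim\phi_j(\bar A)=\rank\phi_j(A)$, so the real conditions imply \eqref{rank}.

For the converse, note that $\overline{A+B}=\bar A+\bar B$. Counting dimensions shows that $\overline{A\cap B}=\bar A\cap\bar B$ and that $\bar K_j$ is the kernel of $\phi_j$ in $\RR^d$. Given $U$, put
\[
g(A)=\dim U-\dim(U\cap\bar A).
\]
This function is submodular because $U\cap\overline{A+B}\supseteq(U\cap\bar A)+(U\cap\bar B)$. It takes values in $\{0,\dots,d\}$, and $g(G)=0$. Since $g(0)=\dim U$ and $g(K_j)=\dim\phi_j(U)$, Lemma~\ref{lem:key} gives the result.
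\end{proof}

We use Tarski's theorem \cite{Tarski} in this form: there is an algorithm that decides whether a finite Boolean combination of polynomial equations with integer coefficients has a real solution.
The idea of applying it to real subspaces is not new (compare \cite{CDKSY13}), and more efficient algorithms for Brascamp-Lieb polytopes are studied in \cite{GGOW}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each $(r,r_1,\dots,r_m)\in\{0,\dots,d\}^{m+1}$ with $r\ge1$, ask whether there is a real $d\times r$ matrix $M$ such that
\begin{equation}\label{matrix}
\rank M=r\quad\text{and}\quad\rank(\phi_jM)=r_j\ \text{ for all } j.
\end{equation}
These conditions are expressed by the vanishing and nonvanishing of minors, so Tarski's algorithm answers the question. Whenever the answer is yes, output the inequality $r\le\sum_j s_jr_j$. By Lemma~\ref{lem:real}, these inequalities and $0\le s_j\le1$ define $\PP(\fg)$.
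To find the extreme points, turn each set of $m$ constraints with linearly independent normals into equations, solve them, and keep the solutions that satisfy all the constraints.
\end{proof}

\begin{remark}
Let $\LL$ be a family of subgroups that contains $0$, $G$ and all $K_j$, and is closed under sums and intersections. The proof of Lemma~\ref{lem:key} can be carried out inside $\LL$: minimize over $A\in\LL$, and pass to the family $\{A\in\LL:A\le W\}$. It then uses \eqref{rank} only for members of $\LL$. Taking $g(A)=\rank H-\rank(H\cap A)$ recovers \eqref{rank} for every $H\le G$.
Thus the subgroups in $\LL$ already define $\PP(\fg)$. A refinement of this kind is announced in \cite{CDKSY}, and its Euclidean counterpart is due to Valdimarsson \cite{Vald}.
\end{remark}

\section{On the full list of constraints}\label{sec:hilbert}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Subgroups of $\ZZ^d$ and subspaces of $\QQ^d$ produce the same tuples, through the maps $H\mapsto\QQ H$ and $W\mapsto W\cap\ZZ^d$. So a tuple with $r\ge1$ occurs exactly when \eqref{matrix} has a rational solution $M$, while $r=0$ gives only the zero tuple.
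A rational matrix has rank $k$ exactly when its minors of size $k+1$ vanish and some rational linear combination of its minors of size $k$ equals $1$, the minor of size $0$ being $1$. Hence a decision procedure for polynomial equations over $\QQ$ computes the set of tuples.

Conversely, let a polynomial system over $\QQ$ be given. Clear denominators and introduce a new unknown for each intermediate product. Without affecting solvability, this brings the system to the form
\begin{equation}\label{system}
x_0=1,\qquad a_i(x)=b_i(x)\,c_i(x)\quad(1\le i\le k),
\end{equation}
where $a_i,b_i,c_i$ are linear forms in $x=(x_0,\dots,x_n)$ with integer coefficients. Consider the $4+k$ linear maps sending $(u,v)\in\QQ^{n+1}\times\QQ^{n+1}$ to
\[
(u_0,v_0),\qquad u,\qquad v,\qquad u+v,\qquad \big(u_0+b_i(v),\ c_i(u)+a_i(v)\big)\quad(1\le i\le k).
\]
We claim that \eqref{system} is solvable if and only if these maps have ranks $2,1,1,\dots,1$ on some two-dimensional subspace $W$.

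The first map has rank $2$ exactly when $W$ has a basis $(x,x')$, $(y',y)$ with $x_0=y_0=1$ and $x'_0=y'_0=0$. Given such a basis, the next two maps have rank $1$ exactly when $x'=y'=0$. The fourth then has rank $1$ exactly when $x=y$. So the first four conditions say that $W$ is spanned by $(x,0)$ and $(0,x)$ for some $x$ with $x_0=1$.
The $i$-th remaining map sends these two vectors to $(1,c_i(x))$ and $(b_i(x),a_i(x))$. It therefore has rank $1$ exactly when $a_i(x)=b_i(x)c_i(x)$. This proves the claim.

All the maps have integer matrices, so they form an Abelian group HBL datum with $G=\ZZ^{2n+2}$. The system \eqref{system} is solvable precisely when $(2,2,1,\dots,1)$ is among the tuples of this datum.
\end{proof}

\end{document}
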